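# Preemption Meets Batching – An EPTAS for Scheduling with Batch Setup Times on Identical and Uniform Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the scheduling problem of Monma and Potts (1989), jobs are partitioned into classes, and a machine has to be set up before it can work on a class. Jobs may be preempted, but no job may run on two machines at once. The objective is to minimize the makespan. For identical machines, the best known approximation guarantee is $4/3+\varepsilon$, and approximation schemes were known only for classes consisting of a single job. We give an efficient polynomial time approximation scheme (EPTAS) for the unrestricted problem, even on uniformly related machines. For identical machines, we give a second scheme whose running time is singly exponential in $1/\varepsilon$, and a fully polynomial scheme if the number of machines is fixed.

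## 1 Introduction

This paper determines the approximability of preemptive makespan minimization with batch setup times. A *polynomial time approximation scheme* (PTAS) computes a $(1+\varepsilon)$-approximation in polynomial time for every fixed $\varepsilon>0$. It is *efficient* (EPTAS) if its running time is $f(1/\varepsilon)\,\mathrm{poly}(|I|)$, where $|I|$ is the input size. It is *fully polynomial* (FPTAS) if, in addition, $f$ is a polynomial.

**Preemptive Scheduling with Classes.** Jansen, Klein, Maack and Rau [9] used their module configuration IP to obtain an EPTAS for three setup models on identical machines: classes of non-preemptive jobs, splittable jobs, and preemptive jobs with individual setups. The older model of Monma and Potts [18, 19] combines classes with preemption and is not covered by these results. The absence of a PTAS for it is pointed out in [3] and again in [2].

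The combination causes a new difficulty. Several machines may be set up for one class at the same time, and its jobs can move between them for free. Whether the class can be completed therefore depends on how its intervals overlap. Moving the end of an interval even slightly may take away the only time at which some job could run.

**Strands.** On identical machines, this dependence can be removed exactly. For each $i$, consider the times at which at least $i$ machines are ready for a class. Together with the necessary setups, these times form what we call a *strand*, which behaves like a single preemptive job with its own setups. A class can be completed if and only if the useful lengths of its strands majorize its processing times. An exchange argument then aligns the strands to a grid, and an $n$-fold integer program selects them.

**Plans.** On machines of different speeds, the strands of a class interact again. Here we use a time grid on which large setups are aligned and small setups can be repeated cheaply. No single grid treats all setups in one of these two ways. We therefore cut the schedule into short epochs and use *a different grid in each epoch*, so that each setup time is inconvenient in at most one epoch. The affected work is moved to later epochs, into the space that their own inconvenient work has vacated. The result is a relaxed schedule, called a *plan*, which can be found by a mixed integer program.

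**Results and Methodology.** Our main result is the following.

**Theorem 1.** *Preemptive makespan minimization with batch setup times on uniformly related machines admits an EPTAS.*

The function $f$ in Theorem 1 is a tower of exponentials of constant height. For the original problem of Monma and Potts we get better bounds.

**Theorem 2.** *On $m$ identical machines and with $n$ jobs, a $(1+\varepsilon)$-approximation can be computed in time $2^{O(\varepsilon^{-6}\log(1/\varepsilon))}\,\mathrm{poly}(|I|)$, and also in time $(n/\varepsilon)^{O(m)}\,\mathrm{poly}(|I|)$.*

The problem is strongly NP-hard in general [9] and NP-hard for $m=2$ [18]. Unless P = NP, there is hence no FPTAS in general and no exact polynomial algorithm for fixed $m\ge2$. For comparison, the scheme in [9] for one job per class on identical machines is doubly exponential in $1/\varepsilon$.

Section 2 fixes the model and lists the results we use. Section 3 develops strands, Section 4 presents the two efficient schemes, and Section 5 treats a fixed number of machines.

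**Related work.** For the general problem on identical machines, Monma and Potts [19] achieved the guarantee $2-1/(\lfloor m/2\rfloor+1)$, and Chen [1] improved on their bounds for small classes. The general guarantee was lowered to $3/2$ by Deppert and Jansen [3], and to $4/3+\varepsilon$ by Deppert, Fischer and Jansen [2]. For one job per class, Woeginger and Yu [22] gave an FPTAS for two machines and equal setups. Schuurman and Woeginger [20] gave a PTAS for equal setups and a $(4/3+\varepsilon)$-approximation for arbitrary ones. Without preemption, a PTAS is due to Jansen and Land [10] for identical machines, and to Jansen, Maack and Mäcker [11] for uniform machines. We know of no earlier approximation scheme for the preemptive problem on uniform machines, even with one job per class.

Several of our ingredients come from earlier work. Layered schedules and the selection of modules by an $n$-fold IP are from [9], and exchanging the tails of two machines is from [20]. Cancelling cycles to obtain a forest is classical, see [15], and so is building preemptive schedules from matchings [13]. From [11] we take the grouping of tiny jobs and the observation that a setup matters only on a bounded range of speeds. Requiring integrality only for the fastest machines follows Jansen [8].

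## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. We assume that $1/\varepsilon$ is an integer and that $\varepsilon\le 1/100$. Time intervals are half-open, and $|O|$ is the measure of a set $O$ of times.

**Problem.** There are $m$ machines with explicitly listed speeds and $n$ jobs, partitioned into non-empty classes $J_1,\dots,J_K$. Job $j$ needs work $p_j>0$, and class $k$ has setup size $s_k\ge0$. As in [11], a setup on a machine of speed $v$ takes time $\sigma_{kv}=s_k/v$.

A *block* of class $k$ on such a machine is an interval $[a,b)$ of length at least $\sigma_{kv}$. Its part $[a+\sigma_{kv},b)$ is its *window*. A schedule consists of finitely many blocks that are disjoint on each machine. During a window, the machine may process jobs of the class at rate $v$, one at a time, and may switch between them or idle. No job is processed by two machines at once, and job $j$ has to receive work $p_j$. The makespan is the end of the last block.

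Identical machines have speed $1$. In this case we assume $m\le n$, since otherwise one machine per job is optimal.

Intervals of which at most $m'$ contain any given time can be assigned to $m'$ machines. We therefore only need to count the blocks of each speed. *Stretching* a schedule by $\beta\ge1$ multiplies all times by $\beta$. The stretched schedule is feasible even if all $p_j$ and $s_k$ are multiplied by $\beta$.

**Dual Approximation.** Following [6], we assume a guess $T$ that is a power of $1+\varepsilon$. We either find a schedule of makespan $(1+O(\varepsilon))T$ or prove that none of makespan $T$ exists. Running everything on a fastest machine is an $m$-approximation, so $O(1+\varepsilon^{-1}\log m)$ guesses suffice. Rescaling $\varepsilon$ then gives the guarantee $1+\varepsilon$.

**Integer Programs and Rounding.** An $n$-fold IP has bounded integer variables, partitioned into bricks of size $t$. It has $r_1$ global equations and, for each brick, $r_2$ local equations. All bricks have the same coefficients, but bounds and right-hand sides may differ.

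**Theorem 3** ([4, 12], see also [9]). *An $n$-fold IP with coefficients bounded by $\Delta$ in absolute value can be solved in time $(r_1r_2\Delta)^{O(r_1^2r_2+r_1r_2^2)}$ times a polynomial in its encoding length.*

**Theorem 4** ([14]). *A mixed integer linear program (MILP) with $d$ integer variables can be solved in time $f(d)$ times a polynomial in its encoding length, for a computable $f$.*

**Theorem 5** ([15, 21]). *Let items be assigned fractionally to bins, where the size of an item may depend on the bin. In polynomial time, each item can be assigned entirely to a bin that held a positive fraction of it. The load of each bin grows by at most the largest size of an item of which it held a positive fraction.*

## 3 Levels and Strands

We first recall when the jobs of a class fit into given windows. Fix a class $k$, and let $P_r$ be the total work of its $r$ largest jobs. Let $u_i(t)$ be the speed of the $i$-th fastest machine that is in a window of class $k$ at time $t$, or $0$ if there is no such machine. The *capacities* of the class are
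$$C_r=\sum_{i\le r}\int u_i(t)\,dt .$$
The next lemma is classical [7, 5].

**Lemma 6.** *The jobs of class $k$ can be processed in the given windows if and only if $C_r\ge P_r$ for all $r\le|J_k|$. In this case they can be scheduled in polynomial time.*

*Proof.* Necessity holds because $r$ jobs use at most $r$ machines at a time. For sufficiency, let $\lambda_i=\int u_i$ for $i\le |J_k|$. The vector $\lambda$ weakly majorizes the vector $p$ of job sizes. Hence there is a doubly stochastic matrix $S$ with $p\le S\lambda$ [16], which can be found by linear programming.

Write $S$ as a convex combination of permutations. Divide each interval on which the set of open windows is constant according to the coefficients of this combination. In the part belonging to a permutation $\pi$, run job $j$ on the $\pi(j)$-th fastest available machine, if it exists. Job $j$ receives work $(S\lambda)_j$. ∎

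**Levels.** Fix a schedule, a class $k$ and a speed $v$, and let $\sigma=\sigma_{kv}$. Let $U_i$ be the set of times contained in at least $i$ windows of class $k$ and speed $v$. The $i$-th *level* is
$$O_i=\{t : [t,t+\sigma]\cap U_i\neq\emptyset\}.$$
The levels are nested: $O_1\supseteq O_2\supseteq\dots$. We view the maximal intervals of each level as blocks.

**Lemma 7.** *Replacing the blocks of class $k$ and speed $v$ by the blocks of the levels does not increase the number of blocks at any time. The windows of level $i$ cover $U_i$, so no capacity decreases.*

*Proof.* If $t\in O_i$, then some $t'\in[t,t+\sigma]$ lies in $i$ original windows. Each of the corresponding blocks starts by time $t'-\sigma\le t$ and ends after $t'\ge t$. So $t$ lies in $i$ original blocks. If $t\in U_i$, then $[t-\sigma,t]\subseteq O_i$, so $t$ lies in a window of level $i$. ∎

**Strands.** For the rest of this section, the machines are identical. A *packing* in $[0,H)$ is a family of non-empty finite unions of intervals in $[0,H)$ such that every time lies in at most $m$ of them. Let $\rho(O)$ be the number of maximal intervals of a set $O$. A set that is assigned to class $k$ is a *strand* of this class, and its *yield* is $|O|-\rho(O)s_k$.

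Non-negative numbers $\lambda_1,\lambda_2,\dots$, padded with zeros, *dominate* class $k$ if for every $r\le|J_k|$ the $r$ largest of them sum to at least $P_r$. By the standard characterization of weak majorization [16], this is equivalent to
$$\sum_i(\lambda_i-x)^+\ \ge\ \sum_{j\in J_k}(p_j-x)^+\qquad\text{for all }x\ge0. \tag{1}$$
Domination is preserved if a number is increased or if two numbers are replaced by their sum.

**Lemma 8.** *There is a schedule of makespan at most $H$ if and only if there is a packing of strands in $[0,H)$ such that each class is dominated by the yields of its strands. At most $\min\{m,|J_k|\}$ strands of class $k$ are needed. A packing can be turned into a schedule in polynomial time.*

*Proof.* Given a schedule, take the non-empty levels $O_i$ with $i\le |J_k|$ of each class $k$. By Lemma 7, they form a packing and $O_i$ has yield at least $|U_i|$. Moreover, $\sum_{i\le r}|U_i|=C_r\ge P_r$.

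Conversely, use each maximal interval of length at least $s_k$ of a strand of class $k$ as a block. The windows of a strand are disjoint in time, and their total length is at least its yield. Hence $C_r$ is at least the sum of the $r$ largest yields, and Lemma 6 applies. ∎

A *rearrangement* of a packing replaces each set $O$ by a set $O'$ with $|O'|=|O|$ and $\rho(O')\le\rho(O)$, such that the result is again a packing in $[0,H)$. This does not decrease any yield. The next lemma is an analogue of McNaughton's bound on the number of preemptions [17].

**Lemma 9.** *For every packing in $[0,H)$, one can compute in polynomial time a rearrangement and an assignment of its maximal intervals to the machines with the following properties.*

1. *The number of maximal idle intervals on the machines plus $\sum_{O'}(\rho(O')-1)$ is at most $m$.*
2. *If $H$ and all measures $|O|$ are multiples of $g$, then so are all endpoints.*

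*Proof.* Assign the intervals to machines. On each machine, $[0,H)$ is now partitioned into *segments*, each labeled with its set or with "idle". We apply the following reductions whenever possible.

- Delete a segment of length zero.
- Merge two adjacent segments with the same label.
- If a segment of a set ends at time $t$ on one machine and another segment of this set starts at $t$ on another machine, exchange the contents of the two machines after $t$ and merge the two segments.

Each reduction decreases the number of segments, and none increases the number of segments of any label.

Suppose that no reduction applies. Form a multigraph on the labels, with one edge for each boundary between two consecutive segments on a machine. It has no loops. If it contains a cycle, possibly of two parallel edges, orient the cycle. Move all boundaries on the cycle at unit speed, each so that the segment of its tail shrinks and the segment of its head grows. Each label on the cycle gains at one boundary what it loses at another, so all measures stay the same.

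Stop as soon as a segment has length zero or two segments of the same set touch in time. This must happen, because the boundaries cannot leave $[0,H]$. Now a reduction applies. Each round removes a segment and at most doubles the common denominator of the endpoints. Hence we reach a forest in polynomial time.

Let there be $N$ segments and $N'$ sets. The forest has $N-m$ edges and at most $N'+1$ vertices, so $N-N'\le m$. This is the first property.

For the second, the measure of each label, including "idle", is a multiple of $g$. It also equals a multiple of $H$ plus a signed sum of the positions of the incident boundaries. So the boundary at a leaf is at a multiple of $g$, and the claim follows by repeatedly removing leaves. ∎

**Lemma 10.** *Consider a packing in $[0,H)$ of total measure at most $mH-F$, and items of length at most $\delta$ each and at most $F$ in total. In polynomial time, a rearrangement of the packing can be extended to a packing in $[0,H+\delta)$ in which each item is a single interval.*

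*Proof.* By Lemma 9, we may assume that there are at most $m$ idle intervals. Their total length is at least $F$. Fill them one after another. If an item does not fit, set it aside and move on to the next idle interval.

Each interval that we leave has consumed items, including the one set aside, of more than its own length. So we never run out of intervals. At most $m$ items are set aside, and each gets its own machine from time $H$ on. ∎

## 4 EPTAS Results

Both schemes simplify the instance, describe a structured schedule by an integer program, and turn a solution of this program into a schedule.

### 4.1 Identical Machines

**Simplification of the Instance.** Class $k$ is *small* if $s_k+\sum_{j\in J_k}p_j\le\varepsilon T$, and *big* otherwise. Let $F$ be the sum of this quantity over all small classes. Set $g=\varepsilon^2T$ and $L=(1+7\varepsilon)/\varepsilon^2$. *Layer* $\ell\in[L]$ is the interval $[(\ell-1)g,\ell g)$.

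**Lemma 11.** *If there is a schedule of makespan $T$, then there is a packing of strands of the big classes in $[0,Lg)$ with the following properties. Each strand is a union of layers, the total measure is at most $mLg-F$, and each big class is dominated by its yields rounded down to multiples of $g$.*

*Proof.* Take the packing from Lemma 8. The strands of class $k$ have total measure at least $s_k+\sum_{j\in J_k}p_j$. So there are at most $m/\varepsilon$ big classes, and deleting the small classes leaves measure at most $mT-F$.

Remove each strand of measure below $\varepsilon T$. If it has class $k$ and yield $\lambda$, replace it by a *request* for a single interval of length $s_k+\lambda$. While a class has two requests shorter than $\varepsilon T$, merge them into one request whose yield is the sum of their yields. Domination is preserved, the total measure does not grow, and all requests are shorter than $2\varepsilon T$. At most one request per class is shorter than $\varepsilon T$, so there are at most $2m/\varepsilon$ strands and requests altogether.

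Consider a strand or request of class $k$ with yield $\lambda$, with $\rho$ intervals, and with measure $V=\lambda+\rho s_k$. Set
$$q=\lceil\lambda/g\rceil,\qquad \bar V=g\,\lceil q+\rho s_k/g\rceil<V+2g. \tag{2}$$
Any strand of measure $\bar V$ with at most $\rho$ intervals has yield at least $qg\ge\lambda$. The values $\bar V$ sum to at most $(1+4\varepsilon)mT-F$.

Each remaining strand satisfies $\bar V\le(1+2\varepsilon)V$. We stretch the packing by $1+2\varepsilon$ and cut each strand down to measure $\bar V$ by removing its latest part. Each request satisfies $\bar V\le3\varepsilon T$, so Lemma 10 with $H=(1+4\varepsilon)T$ inserts the requests. This gives a packing in $[0,(1+7\varepsilon)T)=[0,Lg)$, and Lemma 9 aligns it to the layers. ∎

**Utilization of an $n$-fold IP.** A *module* is a pair $(A,q)$ with $\emptyset\ne A\subseteq[L]$ and $q\in\{0,\dots,L\}$. Let $\rho(A)$ be the number of maximal runs of consecutive layers in $A$. The module is *eligible* for class $k$ if $|A|g-\rho(A)s_k\ge qg$.

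For each big class $k$ and each module there is an integer variable $y^{(k)}_{A,q}$. Its lower bound is $0$. Its upper bound is $m$ if the module is eligible, and $0$ otherwise. The constraints are
$$\sum_k\sum_{(A,q):\,\ell\in A}y^{(k)}_{A,q}\le m\qquad\text{for all }\ell\in[L], \tag{3}$$
$$\sum_k\sum_{(A,q)}|A|\,y^{(k)}_{A,q}\le mL-\lceil F/g\rceil, \tag{4}$$
$$\sum_{(A,q)}(q-x)^+\,y^{(k)}_{A,q}\ge\Big\lceil\sum_{j\in J_k}(p_j/g-x)^+\Big\rceil\qquad\text{for all big }k\text{ and }x\in\{0,\dots,L\}. \tag{5}$$

**Lemma 12.** *If there is a schedule of makespan $T$, then the IP is feasible. Any solution yields a schedule of makespan at most $(1+8\varepsilon)T$.*

*Proof.* The first claim follows from Lemma 11 and (1), because the left-hand sides are integers.

For the second, create $y^{(k)}_{A,q}$ strands of class $k$ on the layers $A$. They form a packing by (3), and each has yield at least $qg$. Consider (5) without the ceiling and for real $x$. The left side is affine between consecutive integers and the right side is convex, so the inequality holds on all of $[0,L]$. The case $x=L$ shows that the right side vanishes for $x\ge L$. Hence (1) holds for all big classes.

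By (4) and Lemma 10, we can add one interval of length $s_k+\sum_{j\in J_k}p_j\le\varepsilon T$ for each small class $k$. Its yield dominates the class. Lemma 8 completes the proof. ∎

**Result.** With slack variables, (3)–(5) is an $n$-fold IP with one brick per big class. Its parameters are $r_1=r_2=L+1$, $\Delta\le L$ and $t=2^{O(L)}$. By Theorem 3, it can be solved in time $2^{O(L^3\log L)}\,\mathrm{poly}(|I|)$. We reject $T$ if it is infeasible and apply Lemma 12 otherwise. Since $L=O(\varepsilon^{-2})$, this proves the first bound of Theorem 2.

### 4.2 Uniform Machines

#### Simplification of the Instance

**Lemma 13.** *At the cost of a factor $1+O(\varepsilon)$, we may assume that all speeds, job sizes and non-zero setup sizes are powers of $1+\varepsilon$, and that $p_j\ge\varepsilon s_k$ for all $j\in J_k$.*

*Proof.* Round speeds down and setups up, which is paid for by stretching. In each class $k$, group the jobs smaller than $\varepsilon s_k$ into bundles smaller than $2\varepsilon s_k$, all but at most one of size at least $\varepsilon s_k$. Raise the exceptional bundle to size $\varepsilon s_k$, and treat each bundle as a job. A schedule for the bundles yields one for the original jobs.

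Conversely, remove the grouped jobs from a schedule and stretch it by $1+3\varepsilon$. Each block of class $k$ now has room for the work removed from it plus $3\varepsilon s_k$. Give bundles to each block in turn, until it has received at least its removed work plus $\varepsilon s_k$ or no bundle is left. This places every bundle within a single block. Finally, round the job sizes up. ∎

We multiply all speeds by $T$, so that the guess becomes $1$. Let $m_v$ be the number of machines of speed $v$, and let $v_{\max}$ be the largest speed. We reject the guess if some $s_k$ exceeds $v_{\max}$. We will often use that distinct powers of $1+\varepsilon$ that are at most $a$ sum to at most $2a/\varepsilon$.

#### Plans

Let $E=\varepsilon^{-2}$. We divide $[0,1+4\varepsilon)$ into consecutive *epochs* $1,\dots,E$ of length $(1+2\varepsilon)\varepsilon^2$, followed by an epoch $E+1$ of length $2\varepsilon$. Epoch $e$ is divided into *layers* of length $\gamma_e$, where
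$$\gamma_{E+1}=\varepsilon^{10},\qquad\gamma_e=\gamma_{e+1}^3 .$$
So the layers get longer over time. Let $L$ be the total number of layers and $g_\ell$ the length of layer $\ell$. These quantities depend only on $\varepsilon$.

In epoch $e$, a setup time $\sigma$ is

- *light* if $\sigma\le\varepsilon^4\gamma_e$,
- *heavy* if $\sigma\ge\gamma_e/\varepsilon^5$,
- *medium* otherwise.

We use the same words for blocks with this setup time. Since $\gamma_e/\varepsilon^5\le\varepsilon^4\gamma_{e+1}$, each setup time is heavy in an initial segment of the epochs, then medium in at most one epoch, and light in all later ones.

An *aligned block* consists of a class $k$, a speed $v\in[s_k,s_k/\gamma_1]$ and a range of consecutive layers. A layer of the range is *productive* if it starts at least $\sigma_{kv}$ after the start of the range.

Given a multiset of aligned blocks, let $w_{kv\ell}$ be the number of blocks of class $k$ and speed $v$ for which $\ell$ is productive. Let $f_{v\ell}$ be $m_v$ minus the number of blocks of speed $v$ that contain $\ell$. These $f_{v\ell}$ machines form the *free pool* $(v,\ell)$. The pool is *light for* $k$ if $\sigma_{kv}$ is light in the epoch of $\ell$.

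An *$\alpha$-plan* consists of aligned blocks with all $f_{v\ell}\ge0$, numbers $x_{jv\ell},y_{jv\ell}\ge0$, and bits $z_{kv\ell}$. Here $x_{jv\ell}$ and $y_{jv\ell}$ are the times that job $j$ spends in aligned blocks and in the free pool, respectively. The bit $z_{kv\ell}$ records that class $k$ pays for a setup in the free pool. We impose three support conditions:

- $z_{kv\ell}=1$ only if $(v,\ell)$ is light for $k$.
- For $j\in J_k$, we have $y_{jv\ell}>0$ only if $z_{kv\ell}=1$.
- $x_{jv\ell}=y_{jv\ell}=0$ if $v<\varepsilon p_j$.

Furthermore, we require
$$\sum_{j\in J_k}x_{jv\ell}\le\alpha g_\ell w_{kv\ell}\qquad\text{for all }k,v,\ell, \tag{P1}$$
$$\sum_jy_{jv\ell}+\sum_k\sigma_{kv}z_{kv\ell}\le\alpha g_\ell f_{v\ell}\qquad\text{for all }v,\ell, \tag{P2}$$
$$\sum_v(x_{jv\ell}+y_{jv\ell})\le\alpha g_\ell\qquad\text{for all }j,\ell, \tag{P3}$$
$$\sum_{v,\ell}v\,(x_{jv\ell}+y_{jv\ell})\ge p_j/\alpha\qquad\text{for all }j. \tag{P4}$$
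The left side of (P2) is the *load* of the free pool.

**Lemma 14.** *If there is a schedule of makespan $1$, then there is a $(1+10\varepsilon)$-plan.*

This is the main structural step. We prove it at the end of the section, after showing how plans are used and computed.

**Lemma 15.** *An $\alpha$-plan with $1\le\alpha\le2$ can be turned into a schedule of makespan $(1+O(\varepsilon))\alpha^2$, in time polynomial in $|I|$, $L$ and $1/\varepsilon$.*

*Proof.* Assign the aligned blocks to machines. We replace each layer by a schedule that is at least as long, so the setups of the aligned blocks still end before their productive layers.

Fix a layer $\ell$ and let $g=g_\ell$. Its *pools* are the free pools and, for each $k$ and $v$, the $w_{kv\ell}$ productive machines, whose load is the left side of (P1). An *operation* is the time that one job spends in one pool. A job has at most two operations per speed. If the job is planned to receive work $W>0$ in this layer, we call an operation *fast* if its speed is at least $W/(\varepsilon g)$, and *slow* otherwise.

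*Merging.* The fast operations of a job form a fractional assignment of one item, which takes time at most $\varepsilon g$ in each of the pools involved. By Theorem 5, we may assume that each job has at most one fast operation. Afterwards, each job needs time at most $(\alpha+\varepsilon)g$, and a pool of $c$ machines has load at most $(\alpha+\varepsilon)gc$.

*Rounding.* Let $h=\varepsilon^3g$. Fast operations shorter than $h/\varepsilon$ are called *grains*. We round all other operations down to multiples of $h$. On its slow operations, a job loses work at most $2h\cdot 2W/(\varepsilon^2g)=4\varepsilon W$. On its fast operation it loses at most $\varepsilon W$.

*Rounded operations.* Give each machine $Q=\lceil(\alpha+\varepsilon)g/h\rceil$ slots of length $h$. Cut the rounded operations into pieces of length $h$. Distribute the pieces of each pool among its machines, at most $Q$ per machine. The pieces are the edges of a bipartite multigraph on jobs and machines with maximum degree at most $Q$. By König's theorem it has a proper edge coloring with $Q$ colors, and we use the colors as slots.

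*Grains.* In each pool, list the grains by class. In a free pool, put a setup in front of the grains of each class. The list is no longer than the unused slots of the pool together. Fill it into these slots, one machine after another and in the order of time, cutting elements at the ends of slots. If a machine runs out of slots in the middle of an element, finish this element in an extra slot of length $\varepsilon^2g$ at the end of the layer. Each grain then lies on one machine.

Insert a pause of length $\varepsilon^4g$ on all machines before each slot. In the pause, each free machine performs the setup for the class of the first element in the slot. This is possible because only light setups occur in free pools. Remnants of cut setups become idle time.

*Conflicts.* A grain may overlap slow operations of its own job. We suspend these operations during the overlap, which loses work at most $\varepsilon^2g\cdot W/(\varepsilon g)=\varepsilon W$.

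The layer now has length $Qh+\varepsilon^2g+(Q+1)\varepsilon^4g=(\alpha+O(\varepsilon))g$. Each job receives work at least $(1-5\varepsilon)W$ in it. We concatenate the layers and stretch by $\alpha/(1-5\varepsilon)$. ∎

#### Utilization of an MILP

**Lemma 16.** *In time $f(1/\varepsilon)\,\mathrm{poly}(|I|)$, one can either conclude that there is no $(1+10\varepsilon)$-plan, or compute a $(1+30\varepsilon)$-plan for a subset of the jobs. In the latter case, the remaining jobs, together with one setup for each of their classes, have total size at most $\varepsilon v_{\max}$.*

*Proof.* In this proof, a constant is a number that depends only on $\varepsilon$. A *group* consists of all jobs of one class and one size. Averaging $x$ and $y$ over the jobs of a group preserves (P1)–(P3) and the support conditions. For (P4), it therefore suffices to bound the total work lost by each group.

Let $D=1+\lceil\log_{1+\varepsilon}(1/(\varepsilon^4\gamma_1))\rceil$ and $B=6DL^2/\gamma_1$. A class $k$ has at most $DL^2$ different *kinds* of aligned blocks. For $\alpha\le2$, one block accounts for work at most $4s_k/\gamma_1$ in (P1). So deleting up to one block of each kind, and reducing $x$ accordingly, loses work at most
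$$4DL^2s_k/\gamma_1\ \le\ Bs_k-(DL+1)s_k. \tag{6}$$

*Splitting the classes.* We build the *rare part* of class $k$ greedily, starting from the empty set. Let $c$ be its current number of jobs. While some remaining group of the class has total work less than $(c+1)Bs_k/\varepsilon$, we add this group. The groups that are left form the *bulk*. For the final value of $c$, each of them has total work at least $(c+1)Bs_k/\varepsilon$.

Adding a group of jobs of size $p$ multiplies $c+1$ by at most $1+Bs_k/(\varepsilon p)$. The sizes are distinct powers of $1+\varepsilon$ and at least $\varepsilon s_k$, so the values $s_k/p$ sum to at most $2/\varepsilon^2$. Hence
$$c+1\le C:=\lceil\exp(2B/\varepsilon^3)\rceil .$$
The rare part together with one setup has size at most $C's_k$, where $C'=1+C^2B/\varepsilon$. Empty rare parts, which include those with $s_k=0$, are ignored below.

The *type* of a rare part consists of its setup size and its multiset of job sizes. For each setup size, there is only a constant number of types.

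*The polyhedra.* Let $\alpha=1+20\varepsilon$. For the bulk of a class, we use real variables $x$ and $y$, and a non-negative *real* number of aligned blocks of each kind. We impose (P1), (P3) and (P4), and we require that no job $j$ receives more than $p_j$. The variables $y$ are confined to light pools, and $x$ and $y$ vanish for $v<\varepsilon p_j$. The bulk has no bits and contributes only $\sum_jy_{jv\ell}$ to the load of a free pool.

For a rare part with setup size $s$, call a free pool *remote* if its speed is at least $C's/(\varepsilon\gamma_1)$. An *option* for the rare part fixes

- a number in $\{0,\dots,C\}$ of aligned blocks of each kind,
- the bits $z$ for the light pools that are not remote,
- one more bit $\zeta$, which says whether remote pools are used.

Light pools have speed at least $s$. So for each setup size, the number of pairs of a type and an option is at most a constant $C''$.

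Each such pair $\tau$ defines a polyhedron $\{\xi:A_\tau\xi\le b_\tau\}$ with the following variables:

- the times $x$, and the times $y$ for pools that are not remote;
- the remote work $u_j\in[0,\zeta p_j]$ of each job;
- amounts $a_{v\ell}\ge0$ for the light remote pools, with $\sum a_{v\ell}=\zeta s+\sum_ju_j$.

Its constraints are the support conditions, (P1), (P3) and (P4), where $u_j$ is added to the left side of (P4). The rare part contributes $a_{v\ell}/v$ to the load of a remote pool. To any other free pool it contributes its times $y$ and its setup, as in (P2).

*The MILP.* For each pair $\tau$ whose type occurs, there are variables $n_\tau\ge0$ and $\xi_\tau$ with $A_\tau\xi_\tau\le n_\tau b_\tau$. They describe the sum of $n_\tau$ rare parts that use this option. For each type, the $n_\tau$ must sum to the number of rare parts of this type. We add the variables and constraints of all bulks. Finally, we impose (P2), with loads and numbers of blocks summed over all bulks and all pairs $\tau$. All these constraints are linear.

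We require $n_\tau$ to be integral only if the setup size of $\tau$ is at least $\eta v_{\max}$, where $\eta=\varepsilon^2/(2C'C'')$. Since no setup size exceeds $v_{\max}$, the number of integer variables is constant. Theorem 4 solves the MILP in the claimed time.

*A $(1+10\varepsilon)$-plan yields a solution.* Consider a class whose rare part has $c$ jobs. Of each kind of aligned block, give $c$ blocks to the rare part, or all of them if there are fewer. For each speed and layer, the rare part then has either all productive blocks of the class or at least $c$ of them. By (P1) and (P3) for the plan, it satisfies (P1) on its own.

The rare part also takes over the bits of the class, and $u_j$ is the remote work of job $j$, capped at $p_j$. If it uses remote pools, we set $\zeta=1$. The plan then pays for at least one setup in these pools, so the $a_{v\ell}$ can be chosen without increasing any load.

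The bulk keeps the remaining blocks. By (6), it loses work at most $cBs_k$, which is at most an $\varepsilon$-fraction of the work of any of its groups. After averaging and discarding excess work, each of its jobs receives between $p_j/(1+10\varepsilon)-\varepsilon p_j\ge p_j/\alpha$ and $p_j$.

*A solution yields a plan.* For each $\tau$ with $n_\tau>0$, let $\lfloor n_\tau\rfloor$ rare parts use this option and the point $\xi_\tau/n_\tau$. For each setup size below $\eta v_{\max}$, at most $C''$ rare parts are left over. Including setups, their total size is at most $C'C''\cdot2\eta v_{\max}/\varepsilon=\varepsilon v_{\max}$. These are the remaining jobs of the lemma.

Round the numbers of aligned blocks of each bulk down, and reduce $x$ so that (P1) holds. Now all $f_{v\ell}$ are integers, (P2) still holds, and every free pool with positive load has a machine.

It remains to pay for the setups of the bulks and to place the remote work. Consider a bulk group of $N$ jobs of size $p$ in class $k$. It uses at most $DL$ free pools of speed below $p/(\varepsilon^3\gamma_1)$. In each of these, we reduce its time by $\sigma_{kv}$, or to zero, and set $z_{kv\ell}=1$ if some time remains. No load increases.

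Next, partition the group into $\lceil\varepsilon^2N\rceil$ sets of at most $\varepsilon^{-2}$ jobs. The work of one such set in the faster free pools forms an *item*, which is currently assigned fractionally to these pools. Likewise, the work $s+\sum_ju_j$ of a rare part with $\zeta=1$ forms an item, which is assigned fractionally according to the $a_{v\ell}$. Every item takes time at most $\varepsilon\gamma_1$ in each pool that holds a fraction of it.

Apply Theorem 5 to all items, and set the corresponding bits. An item of a rare part already contains its setup. An item of a bulk group pays for its setup out of its own work, and is dropped if it is too small for that. Each job belongs to at most one item, so (P2) and (P3) hold with $\alpha+\varepsilon$ in place of $\alpha$.

By (6), a bulk group has lost work at most
$$Bs_k-s_k+\lceil\varepsilon^2N\rceil s_k\ \le\ Bs_k+\varepsilon Np\ \le\ 2\varepsilon Np .$$
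After averaging, each of its jobs receives at least $p/\alpha-2\varepsilon p\ge p/(1+30\varepsilon)$. Reuniting the two parts of each class gives the required plan. ∎

#### Result

The scheme proceeds as follows.

1. Simplify the instance by Lemma 13.
2. Build and solve the MILP. If it is infeasible, reject the guess.
3. Otherwise, derive a $(1+30\varepsilon)$-plan by Lemma 16 and turn it into a schedule by Lemma 15.
4. Append the remaining jobs on a fastest machine, which takes time at most $\varepsilon$.
5. Restore the original jobs.

A rejection is correct by Lemmas 14 and 16. Otherwise the makespan is $1+O(\varepsilon)$, and the running time is $f(1/\varepsilon)\,\mathrm{poly}(|I|)$. This proves Theorem 1, once Lemma 14 is established.

#### Proof of Lemma 14

There are three steps. We first move the ends of heavy blocks to layer boundaries. We then read off a plan for the work done in heavy and light blocks. Finally, we relocate the work done in medium blocks.

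**Step 1.** Take a schedule of makespan $1$. For each class and speed, replace the blocks by those of the levels, using Lemma 7. Stretch by $1+2\varepsilon$, so that the schedule lies in the epochs $1,\dots,E$.

In a block with setup time $\sigma$, we forbid processing during the first $(1+\varepsilon)\sigma$ time units, and in this step we call the rest of the block its window. This window has length at least $\varepsilon\sigma$, and it contains the stretched former window. So the capacities still satisfy $C_r\ge P_r$.

The windows of a stretched level $O_i$ form the set $\{t:[t-(1+\varepsilon)\sigma,t]\subseteq O_i\}$, so they are nested in $i$. Consequently, $C_r$ is attained using only the first $r$ levels of each speed.

If a block ends strictly inside a layer of an epoch $e$ in which it is heavy, we move its end back to the start of this layer. This removes less than $\gamma_e<\varepsilon\sigma$ from its window.

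Fix a class $k$ and a number $r$. Let $N_{ve}$ count the blocks of this class, of speed $v$ and of level at most $r$, that are shortened in epoch $e$. At most $r$ of their windows are open at any time. Before the shortening we therefore have
$$C_r\ge v\cdot\varepsilon\sigma_{kv}\cdot N_{ve}.$$
Shortening these blocks reduces $C_r$ by at most $v\gamma_eN_{ve}\le C_r\,\gamma_e/(\varepsilon\sigma_{kv})$. So the total relative loss is at most
$$\sum_{e\le E}\ \sum_{v:\ \sigma_{kv}\ge\gamma_e/\varepsilon^5}\frac{\gamma_e}{\varepsilon\sigma_{kv}}\ \le\ E\cdot2\varepsilon^3=2\varepsilon .$$

By Lemma 6, we can schedule exactly $(1-2\varepsilon)p_j$ work of each job $j$ in the new windows. We then discard the work done on $j$ at speeds below $\varepsilon p_j$, which is at most $2\varepsilon p_j$. Each job now receives between $(1-4\varepsilon)p_j$ and $p_j$.

**Step 2.** For each block, take the layers that lie entirely within the block and belong to epochs in which it is heavy. These layers are consecutive. If there are any, they form an aligned block, which is admissible because $\gamma_1\le\sigma\le1$.

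We claim that whenever a block processes a job while it is heavy, the current layer $\ell$ is productive. Let the block start at time $a$. Both layer $\ell$ and the layer containing $a$ have length at most $\varepsilon^5\sigma$. So the aligned block starts by time $a+\varepsilon^5\sigma$, whereas $\ell$ starts no earlier than $a+(1+\varepsilon)\sigma-\varepsilon^5\sigma$. The difference is at least $\sigma$. By Step 1, the block also lasts until the end of $\ell$. This proves the claim.

Let $x$ record the processing in heavy blocks and $y$ the processing in light blocks. Set $z_{kv\ell}=1$ if some job of class $k$ has $y_{jv\ell}>0$. Then (P1) and (P3) hold with $\alpha=1$.

Let $M_{v\ell}$ be the total time that machines of speed $v$ spend in medium blocks during layer $\ell$. A machine that spends part of a layer in a light or medium block belongs to the free pool. On such a machine, at most one block that processes jobs in the layer has started before the layer. All other such blocks have their setups inside the layer. Therefore
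$$M_{v\ell}\le g_\ell f_{v\ell}\qquad\text{and}\qquad\sum_jy_{jv\ell}+\sum_k\sigma_{kv}z_{kv\ell}+M_{v\ell}\le(1+\varepsilon^4)g_\ell f_{v\ell}. \tag{7}$$

**Step 3.** Let $t_j$ be the total time for which job $j$ is processed in medium blocks. At speeds of at least $p_j/\varepsilon^2$, the job runs for time at most $\varepsilon^2$. Its other speeds lie in $[\varepsilon p_j,p_j/\varepsilon^2)$, so the corresponding setup times vary by a factor of at most $\varepsilon^{-3}$. The medium ranges of the epochs are disjoint, and each spans a factor $\varepsilon^{-9}$. So these setup times are medium in at most two epochs altogether, and
$$t_j\le\varepsilon^2+2(1+2\varepsilon)\varepsilon^2\le4\varepsilon^2. \tag{8}$$

We treat each speed $v$ separately. For a class $k$ whose setup time $\sigma_{kv}$ is medium in epoch $e\le E$, let $Y_k$ be its total processing time at speed $v$ in this epoch. Let $Z_e$ be the sum of $Y_k+\sigma_{kv}$ over these classes with $Y_k>0$. Let $M_e$ be the sum of $M_{v\ell}$ over the layers of epoch $e$. On each machine, at most one block extends over the start of the epoch. Hence
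$$Z_e\le M_e+m_v\gamma_e/\varepsilon^5\le\varepsilon m_v .$$

Give each layer a *reserve* $R_\ell$. It equals $g_\ell m_v$ in the empty epoch $E+1$, and $M_{v\ell}$ in the other epochs. We consider the epochs $e=E,E-1,\dots,1$ in turn. The medium work of epoch $e$ is moved to the layers after epoch $e$, where its setups are light.

Let $R$ be the total reserve currently left in these layers, and set $\varphi_\ell=R_\ell/R$. We subtract $\varphi_\ell Z_e$ from the reserve of each such layer. By induction,
$$R=2\varepsilon m_v+\sum_{e<e'\le E}(M_{e'}-Z_{e'})\ \ge\ 2\varepsilon m_v-m_v\sum_{e'\le E}\gamma_{e'}/\varepsilon^5\ \ge\ \varepsilon m_v\ \ge\ Z_e .$$
So no reserve becomes negative. Moreover, $\varphi_\ell\le g_\ell/\varepsilon$, and $\varphi_\ell>0$ implies $f_{v\ell}\ge1$. There are at most $2/\gamma_{e+1}$ layers after epoch $e$. We distinguish two cases for a class with $Y_k>0$.

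*If $Y_k\ge2\sigma_{kv}/(\varepsilon\gamma_{e+1})$, we spread the class.* The free pool $(v,\ell)$ receives processing time $(\varphi_\ell Y_k-\sigma_{kv})^+$, and one setup if this time is positive. The time is divided among the jobs in proportion to their shares of $Y_k$. The added load is at most $\varphi_\ell Y_k$. In total, at most $2\sigma_{kv}/\gamma_{e+1}\le\varepsilon Y_k$ processing time is lost. So each job loses at most an $\varepsilon$-fraction of the work concerned.

*Otherwise, we keep the class together.* Its work and one setup form an item of length
$$Y_k+\sigma_{kv}\le\frac{3\sigma_{kv}}{\varepsilon\gamma_{e+1}}\le\frac{3\gamma_{e+1}^2}{\varepsilon^6}. \tag{9}$$
Assign each item fractionally to the layers according to $\varphi$, and round by Theorem 5.

Altogether, a layer receives at most $\varphi_\ell Z_e$ plus one item from epoch $e$. It receives nothing if $\varphi_\ell=0$.

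It remains to check the constraints. For a fixed class and epoch $e$, the middle term of (9), summed over all speeds at which the class is medium in $e$, is at most $6\gamma_{e+1}^2/\varepsilon^7$. Summing this over all epochs that precede the epoch of a layer $\ell$ gives at most
$$12g_\ell^2/\varepsilon^7\le\varepsilon g_\ell .$$
This bounds the time that items add to any one job in layer $\ell$. It also bounds the amount by which the load added to a free pool $(v,\ell)$ exceeds its initial reserve.

By (7), constraint (P2) therefore holds with $\alpha=1+2\varepsilon$. By (8), spreading adds at most $t_jg_\ell/\varepsilon\le4\varepsilon g_\ell$ to the time of job $j$ in layer $\ell$. So (P3) holds with $\alpha=1+5\varepsilon$. Finally, job $j$ receives work at least $(1-\varepsilon)(1-4\varepsilon)p_j\ge p_j/(1+10\varepsilon)$. No work has changed its speed, and all new bits belong to light pools, so the support conditions hold as well. We have constructed a $(1+10\varepsilon)$-plan. ∎

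## 5 Improvements of the Running Time

For few identical machines, Lemma 9 allows us to replace the IP by a dynamic program. This gives the second bound of Theorem 2.

**Structure.** Let $g=\varepsilon T/(2n)$, and suppose that a schedule of makespan $T$ exists. Lemma 8 gives a packing with at most $n$ strands in total and at most $m$ strands per class.

For each strand, pick a moment in its interior and insert time $2g$ there, lengthening all intervals that contain this moment. Then cut each strand down to the measure $\bar V$ defined by (2) for the new value of $g$. No yield is smaller than before, and the packing lies in $[0,(1+\varepsilon)T)$.

By Lemma 9, we may assume that all endpoints are among the $O(n/\varepsilon)$ multiples of $g$. We may also assume that at most $m$ strands have more than one interval, and that these strands have at most $2m$ intervals together.

**Algorithm.** We enumerate these strands with their classes, intervals and machines. As $m\le n$, there are $(n/\varepsilon)^{O(m)}$ possibilities. Each valid choice leaves at most $3m$ free intervals on the machines. All other strands are single intervals, so for each of them only its length and the free interval containing it matter.

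We process the classes one by one. A state records the length used so far in each free interval. For the current class, we try all choices of at most $m$ further strands, each given by a length that is a multiple of $g$ and by a free interval. We keep a choice if it fits and if the yields of all strands of the class dominate it.

There are $(n/\varepsilon)^{O(m)}$ states and choices. If no state survives for any enumerated choice, we reject $T$. Otherwise, Lemma 8 gives a schedule of makespan at most $(1+\varepsilon)T$. This completes the proof of Theorem 2. ∎

## 6 Conclusion

Preemptive scheduling with batch setup times admits an EPTAS on identical and on uniformly related machines, and an FPTAS on any fixed number of identical machines.

The running times leave room for improvement. We did not optimize the exponent for identical machines, and we do not know whether a singly exponential scheme exists for uniform machines. Our proofs also do not cover setup times that are independent of the machine speeds, or jobs with release dates and deadlines. Changing the grid over time may be useful for these variants and for other problems in which objects of intermediate size cannot simply be discarded.
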